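\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rad}{rad}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\J}{\mathfrak J}
\newcommand{\cC}{\mathcal C}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
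\newcommand{\bH}{\mathbf H}
\newcommand{\Mi}{\mathsf M}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }

\title{The Knop-Ng\^o functor via distributions supported at the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon and Ginzburg proved that modules over the spherical nil-DAHA of a complex
reductive group $G$ embed, by a braided monoidal functor, into $\Ad G$-equivariant
$D$-modules on $G$, and that the image consists of the very central $D$-modules.

We give a short proof. The spherical nil-DAHA acts faithfully on invariant
distributions supported at the identity. The bimodule that defines the functor is
therefore a space of linear maps $Z\g\to U\g$, and differential operators act on it
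by composition. No Drinfeld centers, comodules or Hopf algebroids are needed.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Main results}

The ground field is $k=\mathbb C$. We fix a connected reductive group $G$, opposite
Borel subgroups $B=TN$ and $TN_-$, and a nondegenerate character $\psi$ of $\n$.
Gothic letters denote Lie algebras, and $W$ is the Weyl group. We write $D=D(G)$ for
the algebra of differential operators on $G$, $U$ for the enveloping algebra of $\g$,
$Z$ for its center, and $S=\Sym\mathfrak t$.

\subsection{The Knop-Ng\^o functor}
Let $\J$ be the bi-Whittaker reduction of $D$. This algebra, the \emph{spherical
nil-DAHA}, contains $Z$ and quantizes the universal centralizer of $G$, see \cite{BF},
\cite{Gi2}. Its modules have a convolution product that lifts $\ot_Z$.

Let $\cC$ be the braided monoidal category of strongly $\Ad G$-equivariant
$D$-modules. An object $M\in\cC$ is in particular a Harish-Chandra bimodule, and its
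Kostant-Whittaker reduction $\kappa(M)$ is a $\J$-module. In the other direction, a
$Z$-module $E$ gives a Harish-Chandra bimodule $U\ot_ZE$, with both actions on the
first factor, and $\kappa(U\ot_ZE)=E$. Finally, the radial parts isomorphism gives a
right action of $D(T)^W$ on $\bN=D/D\ad\g$. Since $\kappa(\bN)=\J$, this action yields
an embedding $\phi:D(T)^W\to\J$. These constructions are recalled in
Section~\ref{s:prelim}.

Our purpose is to give a direct proof of the following theorem of Gannon and Ginzburg
\cite[Theorem~1.1.5]{GG}.

\begin{Theorem}\label{t:main}
\vi For every $\J$-module $E$, the bimodule structure on $U\ot_ZE$ extends uniquely to
a $D$-module structure for which the identification $\kappa(U\ot_ZE)=E$ is
$\J$-linear. The resulting functor $\Upsilon:\J\mmod\to\cC$ is exact, fully faithful
and braided monoidal.

\vii The action map $d\ot e\mapsto d(1\ot e)$ induces an isomorphism of $D$-modules
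\[\bN\ot_{D(T)^W}E\iso\Upsilon(E).\]
\end{Theorem}

The problem is to make functions on $G$ act on $U\ot_ZE$. For $E=Z$ there is nothing
to do, because $U$ is the $D$-module of distributions supported at $1\in G$. Our
observation is that this one example produces all the others. A computation with the
Casimir element shows that $\J$ acts faithfully on $Z$, so that
\[U\ot_Z\J\ \subseteq\ \Hom_k(Z,U).\]
The algebra $D$ acts on the right hand side through $U$. Kostant's description of the
annihilators of Whittaker modules shows that the left hand side is stable.

Part (i) uses only the four standard facts listed in Section~\ref{ss:kostant} and the
radial parts isomorphism. Part (ii) also uses that $\bN$ is a simple bimodule which is
flat over $D(T)^W$. This is part of \cite[Theorem~1.6]{Gi3}, a theorem that does not
involve $\J$ and on which \cite{GG} relies as well.

\begin{Remark}[\emph{Comparison with earlier constructions}]
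A derived version of $\Upsilon$ was first constructed by Ben-Zvi and Gunningham
\cite{BZG}, by $\infty$-categorical methods. In \cite{GG}, the functor is a composite
\[\J\mmod\to\mathcal Z(\J\text{-comod})\to\mathcal Z(\HC)\cong\cC,\]
where $\mathcal Z$ is the Drinfeld center and $\HC$ is the category of Harish-Chandra
bimodules. The first arrow requires a Hopf algebroid structure on $\J$ and its
cocommutativity, which is deduced from the nil-Hecke presentation of $\J$. The second
requires a description of $\J$-comodules as a quotient of $\HC$ and a functoriality
theorem for centers. Part (ii) is then obtained from parabolic induction and second
adjointness. None of these steps occurs below, and the symmetry of convolution of
$\J$-modules comes out of the proof. What we do borrow from \cite{GG} is indicated
where it is used.
\end{Remark}

\subsection{Very central $D$-modules}
Let $\cC_\circ\subseteq\cC$ be the full subcategory of those $M$ for which the action
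map $U\ot_ZM^G\to M$ is bijective. Let $p:G\to G/N$ be the projection. Following
\cite{BZG}, one calls $M\in\cC$ \emph{very central} if the derived direct image
$\int_pM$ is supported on $B/N$. We also reprove the description of the image of
$\Upsilon$ given in \cite[Theorem~1.2.5]{GG}.

\begin{Theorem}\label{t:image}
The following properties of an object $M\in\cC$ are equivalent:

\vi $M\in\cC_\circ$;

\vii $M$ is very central;

\viii $M\cong\Upsilon(E)$ for some $\J$-module $E$.

\noindent
The functors $\Upsilon$ and $\kappa$ are mutually inverse braided monoidal
equivalences between $\J\mmod$ and $\cC_\circ$, and both categories are symmetric.
\end{Theorem}

The additional tools here are Kashiwara's theorem and the computation of the
cohomology of differential operators on the flag variety. For $\ell$-adic sheaves, an
equivalence between very central and bi-Whittaker perverse sheaves is due to
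Bezrukavnikov and Deshpande \cite{BD}, who use the vanishing theorem of Chen \cite{Ch}.

There is a counterpart on the torus. Let $D(T)\mmod^W_\circ$ be the category of
$W$-equivariant $D(T)$-modules $F$ such that $S\ot_{S^W}F^W\to F$ is bijective.

\begin{Proposition}\label{p:torus}
The Miura functor $\Mi:\J\mmod\to D(T)\mmod^W_\circ$, $E\mapsto S\ot_ZE$, is symmetric
monoidal.
\end{Proposition}

This is also known, see \cite{Ga} and \cite{GG}. For $G$ semisimple and simply
connected, $\Mi$ is an equivalence by the theorem of Ginzburg and Lonergan, see
\cite{Lo} and \cite[Theorem~1.5.1]{Gi2}, the latter stated for holonomic modules. That
theorem is quoted in \cite[Theorem~1.2.5]{GG}; we neither use nor reprove it. It does
need a hypothesis on $G$, see Remark~\ref{r:pgl}.

\subsection{Outline}
Section~\ref{s:prelim} contains the definitions. Theorem~\ref{t:main} is proved in
Section~\ref{s:main} and Theorem~\ref{t:image} in Section~\ref{s:vc}.
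Section~\ref{s:torus} treats the torus, and is not needed for either theorem.

\section{Kostant-Whittaker reduction of $D$-modules}\label{s:prelim}

\subsection{Conventions}
For $x\in\g$, define vector fields on $G$ by
\[l(x)f(g)=\tfrac d{dt}\big|_{0}f(e^{-tx}g),\qquad
  r(x)f(g)=\tfrac d{dt}\big|_{0}f(ge^{-tx}),\qquad \ad x=l(x)-r(x).\]
Then $l$, resp.\ $r$, extends to a homomorphism, resp.\ anti-homomorphism, $U\to D$.
The two maps have commuting images and agree on $Z$. Thus a $D$-module is a
$U$-bimodule, by $umu'=l(u)r(u')m$, on which the two actions of $Z$ coincide.

A $U$-bimodule is a \emph{Harish-Chandra bimodule} if the action $m\mapsto xm-mx$
integrates to a rational action of $G$. No finiteness is assumed. The category $\cC$
consists of the $D$-modules with this property. For a rational $G$-module $V$, the
\emph{free} bimodule $V\ot U$ has the diagonal left action and the right action on the
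second factor. Free bimodules are projective in $\HC$, and every object is a quotient
of one.

Convolution of $D$-modules is $M\star M'=M\ot_UM'$, where $\cO(G)$ acts through its
coproduct, see \cite[Lemma~2.1]{BFO}. The unit is $U$, the module of distributions
supported at $1$. The braiding of $\cC$ is $m\ot m'\mapsto\sum f_im'\ot m_i$, where
$g^{-1}\cdot m=\sum f_i(g)m_i$. We only use that it is the flip on $M^G\ot M'^G$.

We identify $Z$ with $S^W$ by projecting along $\n_-U+U\n$. Accordingly, $W$ acts on
$S$ and on $D(T)=\cO(T)\ot S$ by the dot action.

\subsection{Whittaker modules}\label{ss:kostant}
Put $\n^\psi=\{x-\psi(x)\mid x\in\n\}$ and $Q=U/U\n^\psi$. Note that $Q/\n_-Q=S$. For
a $U$-module $Y$, let $\Wh(Y)$ be the subspace killed by $\n^\psi$. For a bimodule $M$,
put
\[\overline M=M\ot_UQ=M/M\n^\psi,\qquad\kappa(M)=\Wh(\overline M).\]
We use the following facts.
\begin{itemize}
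\item[(K1)] Multiplication gives $U=P\ot Z$ for a $G$-submodule $P\subseteq U$, and
$\dim(V\ot P)^G=\dim V^T$ for every finite dimensional $G$-module $V$ \cite{Ko1}.
\item[(K2)] The $Z$-module $Q$ is free. The functors $Q\ot_Z(-)$ and $\Wh$ are inverse
equivalences between $Z$-modules and $U$-modules on which $\n^\psi$ acts locally
nilpotently \cite{Ko2}, \cite{Sk}.
\item[(K3)] For every maximal ideal $\fp\subset Z$, the $U/\fp U$-module $Q/\fp Q$ is
faithful \cite[Theorem~3.9]{Ko2}.
\item[(K4)] The functor $\kappa$ is exact on $\HC$ \cite{BF},
\cite[Theorem~4.1.4]{Gi1}.
\end{itemize}

If $M\in\HC$, then $\n^\psi$ acts on $\overline M$ through the adjoint action of $\n$,
hence locally nilpotently. So $\overline M=Q\ot_Z\kappa(M)$, and $m\mapsto\overline m$
maps $M^G$ to $\kappa(M)$. For $M=U\ot_ZE$, this map is the identity of $E$, by (K1)
and (K2).

\subsection{The algebra $\J$ and the module $\bN$}
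The algebra $\J$ is obtained by two Hamiltonian reductions:
\[D^\psi=\big(D/r(\n^\psi)D\big)^N,\qquad\J=\big(D^\psi/D^\psi\,l(\n^\psi)\big)^N.\]
Here $N$ acts by right, resp.\ left, translations. For any $D$-module $M$, the algebra
$D^\psi$ acts on $\overline M$. For any $D^\psi$-module $Y$, the algebra $\J$ acts on
$\Wh(Y)$. Hence $\J$ acts on $\kappa(M)$.

Both reductions are instances of $\kappa$. We have $D^\psi=\kappa(D)$ for the
Harish-Chandra bimodule structure $u\cdot d\cdot u'=r(u')\,d\,r(u)$, and
$\J=\kappa(D^\psi)$ for the structure $u\cdot d\cdot u'=l(u)\,d\,l(u')$. So (K2) gives
\begin{equation}\label{e:skryabin}
\overline D=D/r(\n^\psi)D=D^\psi\ot_ZQ,\qquad D^\psi\ot_UQ=Q\ot_Z\J.
\end{equation}
In the first formula, $d\ot\overline u$ stands for $d\,r(u)$.

The module $\bN=D/D\ad\g$ lies in $\cC$ and represents the functor $M\mapsto M^G$. The
next lemma and its proof appear as an aside in \cite[Section~5.2.1]{GG}.

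\begin{Lemma}\label{l:N}
The $\J$-module $\kappa(\bN)$ is free on the generator $\overline 1$.
\end{Lemma}

\begin{proof}
On $\overline D=D^\psi\ot_ZQ$, right multiplication by $\ad x$ is
$d\ot q\mapsto d\,l(x)\ot q-d\ot xq$. Therefore
$\overline\bN=D^\psi\ot_UQ=D^\psi/D^\psi\,l(\n^\psi)$. Now apply $\Wh$.
\end{proof}

Let $A=\bN^G=(\End_D\bN)^{\mathrm{op}}$ and $\delta=\prod_{\alpha>0}(1-e^\alpha)$. By
the theorem of Harish-Chandra and Levasseur-Stafford, the formula
$\rad(a)(\delta f|_T)=\delta\cdot(af)|_T$, for $f\in\cO(G)^G$, defines an isomorphism
\[\rad:A\iso D(T)^W.\]
See \cite{LS1}, \cite{LS2}, and \cite[Section~1.1]{Gi3}. The last reference takes $G$
semisimple and simply connected; the general case follows by multiplying by a torus
and taking invariants of a finite central subgroup. In particular, $A$ is a Noetherian
domain. It is also simple. Indeed, it is a corner of $D(T)\rtimes W$, and $W$ acts on
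the simple algebra $D(T)$ by outer automorphisms.

By Lemma~\ref{l:N}, applying $\kappa$ to endomorphisms of $\bN$ gives a homomorphism
$\phi:A\to\J$. It is the natural map $\bN^G\to\kappa(\bN)$, it is the identity on $Z$,
and $\overline{am}=\phi(a)\overline m$ for $M\in\cC$ and $m\in M^G$. Since $A$ is
simple, we may view it as a subalgebra of $\J$.

\subsection{Convolution of $\J$-modules}
As in \cite[Section~3.3]{GG}, convolution of $\J$-modules is defined by Hamiltonian
reduction of the $(D,D\ot D)$-bimodule $D\star D$. Start with
$\overline{D\star D}=D\ot_U\overline D$. For the right action on the second factor,
take the vectors killed by $r(\n^\psi)$, and then the coinvariants of $l(\n^\psi)$.
Do the same for the first factor. By (K2) and \eqref{e:skryabin}, this gives a chain
of $D^\psi$-modules
\begin{equation}\label{e:chain}
D\ot_U\overline D\ \supseteq\ D\ot_UD^\psi\ \twoheadrightarrow\ \overline D\ot_Z\J
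\ \supseteq\ D^\psi\ot_Z\J\ \twoheadrightarrow\ Q\ot_Z\J\ot_Z\J,
\end{equation}
where $Z$ acts on each factor from the left. Applying $\Wh$ to the last term makes
$\J\ot_Z\J$ a $(\J,\J\ot\J)$-bimodule. For $\J$-modules $E$ and $E'$, one puts
\[E\star E'=(\J\ot_Z\J)\ot_{\J\ot\J}(E\ot E')=E\ot_ZE'.\]
The unit is $Z=\kappa(U)$. The associativity, unit and symmetry constraints are those
of $Z$-modules. We do not assume that they are $\J$-linear; this is proved in
Section~\ref{ss:proof1}.

\begin{Lemma}\label{l:conv}
For $D$-modules $M$ and $M'$, the map
$\kappa(M)\star\kappa(M')\to\kappa(M\star M')$ given by
$\overline m\ot\overline{m'}\mapsto\overline{m\ot m'}$ is $\J$-linear.
\end{Lemma}

\begin{proof}
The $D$-linear map $d\ot d'\mapsto dm\ot d'm'$ induces a $D^\psi$-linear map from the
first term of \eqref{e:chain} to $\overline{M\star M'}$. Restrict it at each inclusion
in the chain. It descends along each surjection, because $l(\n^\psi)$ kills
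$\overline{m'}$ and $\overline m$. Applying $\Wh$, we see that the map
$\J\ot_Z\J\to\kappa(M\star M')$, $j\ot j'\mapsto j\overline m\ot j'\overline{m'}$, is
$\J$-linear. This is the assertion.
\end{proof}

\section{The Knop-Ng\^o functor}\label{s:main}

\subsection{Maps to induced bimodules}
The following lemma is a variant of the faithfulness of $\kappa$ on free bimodules,
cf.\ \cite{BF}. It is essential that $E$ be an arbitrary $Z$-module.

\begin{Lemma}\label{l:key}
\vi For a finite dimensional $G$-module $V$, the natural map
$\beta:(V\ot U)^G\to V\ot Q$ is a split injection of $Z$-modules.

\vii If $h:X\to U\ot_ZE$ is a morphism in $\HC$ with $\kappa(h)=0$, then $h=0$.
\end{Lemma}

\begin{proof}
(i) The source of $\beta$ is free of finite rank and the target is free. So it
suffices to prove injectivity modulo each maximal ideal $\fp$. An element of the
kernel modulo $\fp$ is a $G$-map $V^*\to U/\fp U$ whose image $Y$ kills the generator
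of $Q/\fp Q$. Since $YU=UY$, it kills all of $Q/\fp Q$. Thus $Y=0$ by (K3).

(ii) By (K2), the map $\overline X\to Q\ot_ZE$ induced by $h$ is zero. Hence the
subspace $(V\ot h(X))^G$ of $(V\ot U)^G\ot_ZE$ is killed by $\beta\ot\mathrm{id}_E$. By
(i) it vanishes for every $V$, so $h(X)=0$.
\end{proof}

\subsection{Simplicity of $\J$}
The next result can be extracted from the nil-Hecke presentation of $\J$ in
\cite{Gi2}, cf.\ \cite[Section~8]{Li}. We prove it directly, by the classical
computation of the action of the center on a tensor product, cf.\ \cite{BG}.

\begin{Proposition}\label{p:simple}
For every nonzero $j\in\J$ there is $z\in Z$ with $0\neq zj\in A$. Consequently, $\J$
is simple, and it acts faithfully on $Z=\kappa(U)$.
\end{Proposition}

\begin{proof}
Left multiplication by a nonzero $z\in Z$ is injective on $D$. By (K4), it is
injective on $D^\psi=\kappa(D)$, and then on $\J=\kappa(D^\psi)$. So it is enough to
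find $z\ne0$ with $zj\in A$.

Choose a morphism $X=V\ot U\to\bN$, with $\dim V<\infty$, such that $j$ lies in the
image of $\kappa(X)\to\kappa(\bN)=\J$. Let $\Omega\in Z$ be the Casimir element of a
nondegenerate invariant form. For suitable root vectors $x_\alpha\in\n$ and
$y_\alpha\in\n_-$, we have
\[\Omega=\Omega_0+\sum\nolimits_{\alpha>0}y_\alpha x_\alpha,\qquad
  \Omega_0\in S,\quad\Omega_0(\lambda)=(\lambda,\lambda+2\rho).\]
Let $\theta$ be the endomorphism $m\mapsto\Omega m-m\Omega$ of $X$. The map
$\kappa(X)\to\J$ kills $\theta\kappa(X)$ and sends $X^G$ into $A$. So it suffices to
show that these two subspaces span $\kappa(X)$ over $\Frac Z$, where $Z$ acts from the
left.

The module $\overline X=V\ot Q$ is free over $U(\mathfrak t+\n_-)$ on $V\ot\overline1$.
Hence
\[S\ot_Z\kappa(X)=\overline X/\n_-\overline X=S\ot V.\]
Let $[v]$ be the class of $v\ot\overline1$ in this space. If $v$ has weight $\mu$, then
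the class of $v\ot\overline\Omega$ is
$\Omega_0(\lambda-\mu)[v]-\sum\psi(x_\alpha)[y_\alpha v]$. Therefore
\[\theta[v]=\big(\Omega_0(\lambda)-\Omega_0(\lambda-\mu)\big)[v]
  +\sum\nolimits_{\alpha>0}\psi(x_\alpha)[y_\alpha v].\]
This matrix is triangular, and the diagonal entry is the zero polynomial only for
$\mu=0$. So, over $\Frac Z$, the generalized kernel of $\theta$ on $\kappa(X)$ has
dimension $\dim V^T$. On the other hand, $X^G$ is killed by $\theta$, embeds in
$\kappa(X)$ by Lemma~\ref{l:key}(i), and has rank $\dim V^T$ by (K1). Thus $X^G$ spans
the generalized kernel. By Fitting's lemma, $X^G$ and $\theta\kappa(X)$ span
$\kappa(X)$.

It follows that a nonzero ideal of $\J$ meets the simple algebra $A$ nontrivially, so
it contains $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(i)}\label{ss:proof1}
We show that $\kappa:\cC_\circ\to\J\mmod$ is a braided monoidal equivalence. For
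$M\in\cC_\circ$, we identify $M^G$ with $\kappa(M)$.

\smallskip\noindent\emph{Step 1: full faithfulness.}
Let $M=U\ot_ZE$ and $M'=U\ot_ZE'$ be objects of $\cC_\circ$. Bimodule maps $h:M\to M'$
correspond bijectively to $Z$-linear maps $\kappa(h):E\to E'$. If $h$ is $D$-linear,
then $\kappa(h)$ is $\J$-linear. Conversely, suppose that $\kappa(h)$ is $\J$-linear,
and let $e\in E$. The bimodule map
\[\bN\to M',\qquad d\mapsto h(de)-d\,h(e),\]
induces on $\kappa(\bN)=\J$ the map $j\mapsto h(je)-j\,h(e)=0$. So it vanishes, by
Lemma~\ref{l:key}(ii). Since $E$ generates $M$, the map $h$ is $D$-linear. Taking
$h=\mathrm{id}$ gives the uniqueness statement of the theorem.

\smallskip\noindent\emph{Step 2: construction of $\Upsilon$.}
Let $\bH$ be the space of linear maps $Z\to U$ whose image lies in a finite sum of
$G$-isotypic components. Let $D$ and $G$ act on $\bH$ through the target $U$. This is
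well defined because $D$ is a rational $G$-module, and it makes $\bH$ an object of
$\cC$. The isotypic components of $P$ are finite dimensional, so (K1) gives
\[\bH=P\ot\End_kZ=U\ot_Z\End_kZ.\]
Evaluation at any $z\in Z$ is a $D$-linear map $\bH\to U$. Hence $\J$ acts on
$\kappa(\bH)=\End_kZ$ by composition with its action on $Z$.

By Proposition~\ref{p:simple}, we have $\J\subseteq\End_kZ$. Put
\[\bK=U\ot_Z\J\ \subseteq\ \bH.\]
For $j\in\J\subseteq\bH^G$, consider the composite
\[\bN\xrightarrow{\ d\,\mapsto\,dj\ }\bH\longrightarrow
  \bH/\bK=U\ot_Z\big((\End_kZ)/\J\big).\]
After applying $\kappa$, the first arrow has image $\J j\subseteq\J$, so the composite
becomes zero. By Lemma~\ref{l:key}(ii), $Dj\subseteq\bK$. Since $\bK$ is generated by
$\J$ over $U$, it is a $D$-submodule of $\bH$.

The action of $D$ commutes with the right action of $\J$ on $\bK$, which is by
precomposition. We can therefore define
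\[\Upsilon(E)=\bK\ot_\J E=U\ot_ZE\ \in\ \cC_\circ.\]
For $e\in E$, the $D$-linear map $(-)\ot e:\bK\to\Upsilon(E)$ induces the map
$\J\to\kappa(\Upsilon(E))=E$, $j\mapsto je$. Since the induced map is $\J$-linear, the
action of $\J$ on $\kappa(\Upsilon(E))$ is the given one. Together with Step~1, this
shows that $\Upsilon$ and $\kappa$ are inverse equivalences. The functor
$\Upsilon:\J\mmod\to\cC$ is exact by (K1).

\smallskip\noindent\emph{Step 3: the monoidal structure.}
The category $\cC_\circ$ contains $U$ and is closed under convolution, because
\[(U\ot_ZE)\ot_U(U\ot_ZE')=U\ot_Z(E\ot_ZE').\]
For objects of $\cC_\circ$, the $\J$-linear map of Lemma~\ref{l:conv} is the identity
of $E\ot_ZE'$. On $G$-invariants, the associativity and unit constraints of $\cC$
restrict to those of $\ot_Z$, and the braiding restricts to the flip. Every
$\J$-module comes from $\cC_\circ$, so these constraints are all $\J$-linear. Thus
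$\J\mmod$ is symmetric monoidal, and $\kappa$ and $\Upsilon$ are braided monoidal.
\qed

\subsection{Proof of Theorem \ref{t:main}(ii)}
Consider the map of $(D,A)$-bimodules
\[\eta:\bN\to\bK\subseteq\Hom_k(Z,U),\qquad d\mapsto d(1\ot1).\]
This is the quantized Knop-Ng\^o morphism of \cite{GG}. In our model it restricts a
differential operator to the invariant distributions supported at $1$.

\begin{Lemma}\label{l:flat}
The map $\eta$ is injective, and $\bN$ is flat as a right $A$-module.
\end{Lemma}

\begin{proof}
For $G$ semisimple and simply connected, \cite[Theorem~1.6(ii)]{Gi3} states that $\bN$
is a simple $(D,A)$-bimodule and is flat over $A$. The same holds for the product of
such a group with a torus $C$, since $D$, $A$ and $\bN$ are then tensored with the
central simple algebra $D(C)$. In these cases the nonzero map $\eta$ is injective.

In general, $G=\widetilde G/\Gamma$, where $\widetilde G$ is such a product and
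$\Gamma$ is finite and central. Then $\bN=\widetilde\bN^\Gamma$ and
$A=\widetilde A^\Gamma$ for the translation action, and $\eta$ is the restriction of
$\widetilde\eta$. Let $\widetilde A_\chi\neq0$ be an eigenspace of $\Gamma$. Since
$\widetilde A$ is a domain and $\chi$ has finite order,
$\widetilde A_\chi\widetilde A_{\chi^{-1}}$ is a nonzero ideal of $A$, so it contains
$1$. By the dual basis lemma, $\widetilde A_\chi$ is a projective right $A$-module.
Hence $\widetilde A$ is flat over $A$. So is $\widetilde\bN$, and so is its direct
summand $\bN$.
\end{proof}

It suffices to prove the theorem for $E=\J$, since one can then apply $(-)\ot_\J E$.
The map $\bN\ot_A\J\to\bK$, $n\ot j\mapsto\eta(n)j$, is surjective because
$\bK=U\ot_Z\J$. Let $y=\sum n_i\ot j_i$ be in its kernel.

By Proposition~\ref{p:simple}, the formula $j\mapsto z^{-1}(zj)$ embeds $\J$, as a
right $A$-module, in the skew field of fractions of $A$. Choose a common right
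denominator, that is, a nonzero $a\in A$ with $j_ia\in A$ for all $i$. Then
$ya=n\ot1$ for some $n\in\bN$ with $\eta(n)=0$. So $ya=0$, by Lemma~\ref{l:flat}. Right
multiplication by $a$ is injective on $\J$, hence also on $\bN\ot_A\J$, by flatness.
Thus $y=0$. \qed

\section{Very central $D$-modules}\label{s:vc}

Section~\ref{ss:proof1} proves all of Theorem~\ref{t:image} except the equivalence of
(i) and (ii).

\subsection{The Harish-Chandra transform}
Let $\Delta=U/U\n$. This $(U,S)$-bimodule is free over $S$, hence over $Z$, and it
carries the adjoint action of $B$. For $M\in\HC$, put $L(M)=M\ot^L_U\Delta$ and
$H_i(M)=\Tor_i^U(M,\Delta)$. A resolution of $M$ by free bimodules $V_\bullet\ot U$
represents $L(M)$ by the complex of $B$-modules $V_\bullet\ot\Delta$. An element
$x\in\mathfrak b$ acts on $H_i(M)$ by the difference of its left and right actions.

Let $M\in\cC$, and trivialize the canonical bundles of $G$ and $G/N$ by invariant
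forms. Then $\int_pM$ is the Chevalley-Eilenberg complex of $r(\n)$ acting on $p_*M$.
Since $G$ and $p$ are affine, $R\Gamma(\int_pM)=L(M)$. Since $G/N$ is quasi-affine, the
cohomology sheaves of $\int_pM$ are the localizations of the $\cO(G)^N$-modules
$H_i(M)$.

We recall the computation of the cohomology of the sheaf of universally twisted
differential operators on $G/B$, see \cite{BB}, \cite{Mi}. It says that the derived
induction of $\Delta$ from $B$ to $G$ is $U\ot_ZS$, in degree zero. Equivalently, for
every rational $G$-module $V$, multiplication gives an isomorphism
$(V\ot U)^G\ot_ZS\iso R\Gamma(B,V\ot\Delta)$, where $R\Gamma(B,-)$ is rational
cohomology. The group $B$ has finite cohomological dimension. So we may apply this
termwise to a free resolution of $M\in\HC$, resp.\ of an $S$-module $F$ with trivial
$B$-action. We obtain natural isomorphisms
\begin{equation}\label{e:BB}
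(V\ot M)^G\ot_ZS\iso R\Gamma\big(B,V\ot L(M)\big),\qquad
F\iso R\Gamma(B,\Delta\ot_SF).
\end{equation}
The first of these takes the place of the convolution with the Springer sheaf used in
\cite{GG}.

\subsection{Proof of Theorem \ref{t:image}}
(i)$\Rightarrow$(ii). This is a shortened form of the weight argument of
\cite[Section~7.3]{GG}. If $M=U\ot_ZE$, then $L(M)=\Delta\ot_ZE$, in degree zero. All
$T$-weights of this space are $\le0$.

Let $g\notin B$. There is a highest weight vector $v$, in some irreducible $G$-module,
with $gv\notin kv$. Choose a weight covector $\xi$ with $\xi(v)=0$ and $\xi(gv)\ne0$.
The function $f:g'\mapsto\xi(g'v)$ lies in $\cO(G)^N$ and has weight $>0$ for the
adjoint action of $T$. So it acts locally nilpotently on $\Delta\ot_ZE$. Thus
$\int_pM$ vanishes on the neighborhood $\{f\ne0\}$ of $gN$.

\smallskip
(ii)$\Rightarrow$(i). The closed subvariety $B/N$ is the slice $\{1\}\times T$ of the
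affine open cell $N_-\times T\subseteq G/N$. The cohomology sheaves of $\int_pM$ are
supported on it. So they have no higher cohomology, and their spaces of sections are
the $H_i(M)$. Let $\mathcal I$ be the ideal sheaf of $B/N$, and let
$F_i\subseteq H_i(M)$ be the $S$-module of sections killed by $\mathcal I$.
Kashiwara's theorem \cite[Theorem~1.6.1]{HTT}, applied on the cell, gives
$H_i(M)=U\n_-\ot F_i$.

We claim that $B$ acts trivially on $F_i$. Let $x\in\mathfrak b$, and let $\{x_a\}$ be
a basis of $\g$ extending a basis of $\n$. Since $G$ is unimodular,
\[l(x)-r(x)=\sum\nolimits_ar(x_a)\,c_a,\qquad\text{where}\quad
  \Ad g^{-1}(x)-x=\sum\nolimits_ac_a(g)\,x_a.\]
For $x_a\notin\n$, the function $c_a$ vanishes on $B$. So the operator induced by
$l(x)-r(x)$ on $G/N$ lies in $\mathcal D_{G/N}\,\mathcal I$, and it kills $F_i$. This
proves the claim. In particular $\n F_i=0$, and $H_i(M)=\Delta\ot_SF_i$ as a module
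over both $U$ and $B$.

By the second isomorphism in \eqref{e:BB}, the cohomology of $R\Gamma(B,L(M))$ in
degree $-i$ is $F_i$. By the first, with $V=k$, we get $F_i=0$ for $i>0$ and
$F_0=S\ot_ZM^G$. Hence $L(M)=\Delta\ot_ZM^G$. In other words, the action map
$U\ot_ZM^G\to M$ becomes an isomorphism after applying $L$. By \eqref{e:BB}, it becomes
an isomorphism after applying $(V\ot-)^G\ot_ZS$, for every $V$. Since $S$ is free over
$Z$, it is an isomorphism. \qed

\section{The Miura functor}\label{s:torus}

\subsection{Proof of Proposition \ref{p:torus}}
For $M=\Upsilon(E)$, the Miura functor of \cite{Gi2} and \cite{GG} is
\[\Mi(E)=\overline M/\n_-\overline M=S\ot_ZE.\]
The algebra $S\rtimes W$ acts on the first factor. For a dominant weight $\lambda$, let
$f_{ab}$ be the matrix coefficients of the irreducible module of highest weight
$\lambda$, in a weight basis whose first vector is highest. The function $f_{11}$ is
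$N_-\times N$-invariant and restricts to $e^\lambda$ on $T$. One lets $e^\lambda$ act on
$\Mi(E)$ as $f_{11}$.

These operators define an action of $D(T)\rtimes W$. Indeed, this algebra is generated
by $S$, $W$ and the $e^\lambda$ with $\lambda$ dominant. On $\Mi(Z)=S$, we get its usual
action on distributions supported at $1\in T$. So its relations hold on
$\Mi(\J)\subseteq\Hom_k(Z,S)$, and hence on $\Mi(E)=\Mi(\J)\ot_\J E$.

The identification $\Mi(E)\ot_S\Mi(E')=\Mi(E\star E')$ is $S\rtimes W$-linear and
respects the constraints. It remains to compare the actions of $e^\lambda$ on the
$S$-module generators $m\ot m'$, where $m\in E$ and $m'\in E'$. In
$\Upsilon(E)\star\Upsilon(E')$, we have
\[f_{11}(m\ot m')=\sum\nolimits_af_{1a}m\ot f_{a1}m'.\]
For $a\ne1$, the vector $f_{1a}m$ has weight $<0$, so it lies in $\n_-\Upsilon(E)$ and
its term vanishes in $\Mi(E\star E')$. The vectors $f_{11}m$ and $f_{11}m'$ have weight
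zero, and the projection $U^T\to S$ is multiplicative. So the remaining term maps to
$e^\lambda m\ot e^\lambda m'$, as required. \qed

\subsection{Two remarks on normalization}

\begin{Remark}[\emph{The two embeddings of $D(T)^W$}]
Let $\phi_0:D(T)^W\to\J\subseteq\End_kZ$ send an operator to its action on $S^W$. Then
$\Mi(E)^W$ is the restriction of $E$ along $\phi_0$. Both $\phi$ and $\phi_0$ occur in
\cite{GG}, in Sections~5.2 and~5.3 respectively. Theorem~\ref{t:main}(ii) can only hold
with $\phi$, since for $E=\J$ the action map sends $a\ot1$ to $1\ot\phi(a)$.

The two differ by the sign character of $W$. Let $\pi\in S$ be the Weyl dimension
polynomial, and let $\delta'=\prod_{\alpha>0}(1-e^{-\alpha})$. For $z\in Z$ and
$f\in\cO(G)^G$, Weyl's character formula gives
$|W|\langle z,f\rangle=\langle\pi z,\delta'f|_T\rangle$. By his integration formula,
the transpose of $\rad(a)$ sends $\delta'f|_T$ to $\delta'\cdot(a^tf)|_T$. Hence
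$\pi\cdot\phi(a)(z)=\rad(a)(\pi z)$. So the restriction of $E$ along $\phi$ is the sign
component $\pi\ot E$ of $\Mi(E)$. The conventions of \cite{Ch} and \cite{BD} also
differ by this character.
\end{Remark}

\begin{Remark}[\emph{The group $PGL_2$}]\label{r:pgl}
For $G=PGL_2$, the functor $\Mi$ is not essentially surjective; see \cite{GG2} for the
commutative analogue. Write $S=k[x]$, so that the reflection is $s:x\mapsto-x$, and let
$\tau$ be the shift $x\mapsto x+1$. The Miura bimodule $\Mi(\J)$ of $PGL_2$ is the even
part of that of $SL_2$, for the grading by the center. The latter is stable under the
odd operators $\tau^{\pm1}$ and under the even, $Z$-linear, operator $x^{-1}(1-s)$. So
$(x+1)^{-1}(1-s_0)$ preserves $\Mi(\J)$, where $s_0=\tau s\tau^{-1}=\tau^2s$. It follows
that $(1-s_0)F\subseteq(x+1)F$ whenever $F=\Mi(E)$.

Now take $F=\cO(T)$. Here $x$ is diagonalizable, with the odd integers as simple
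eigenvalues. As $x$ is invertible, both $W$-equivariant structures on $F$ give objects
of $D(T)\mmod^W_\circ$. For one of them $s_0$ acts by $-1$ on $\ker(x+1)$, and the
inclusion fails.
\end{Remark}

\end{document}
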